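\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\def\bE {\mathbf{E}}
\def\bP {\mathbf{P}}
\def\bR {\mathbf{R}}
\def\bS {\mathbf{S}}
\def\bT {\mathbf{T}}
\def\bZ {\mathbf{Z}}
\def\cC {\mathcal{C}}
\def\cF {\mathcal{F}}
\def\cK {\mathcal{K}}
\def\cX {\mathcal{X}}
\def\g {{\gamma}}
\def\eps {{\epsilon}}
\def\si {{\sigma}}
\def\indc {{\bf 1}}
\def\la {\langle}
\def\ra {\rangle}
\def\d {{\partial}}
\def\grad {{\nabla}}

\begin{document}
\title[Periodic Lorentz Gas]
{The Periodic Lorentz Gas: Sharp Relaxation and the Failure of Markovian Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the long time behavior of the Boltzmann-Grad limit of the periodic Lorentz gas in a periodic box, in every dimension $D\ge2$. The deviation from equilibrium equals the freely transported initial deviation multiplied by a factor asymptotic to $\kappa/t$, with $\kappa$ explicit. The remainder is of order $t^{-2}$ for $D\ge3$ and $t^{-2}\log t$ for $D=2$, and these orders are optimal. We deduce that no nonconstant initial density evolves under a Markov semigroup. We also show that none evolves under a linear Boltzmann equation on any time interval $(0,T)$, however short. Golse [{\it Ann. Fac. Sci. Toulouse} {\bf 17}, 735 (2008)] had ruled out the linear Boltzmann equation on $(0,+\infty)$ for certain concentrated data. The proofs rest on a regeneration argument and on the description of the limit due to Marklof and Str\"ombergsson.
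\end{abstract}

\maketitle

\noindent
\textbf{Key-words:} Lorentz gas; Boltzmann-Grad limit; Convergence to equilibrium; Regeneration.

\noindent
\textbf{MSC:} 82C40 (37A60, 60K15, 35Q20)

\section{Introduction}

At unit speed and without external force, the equation that Lorentz \cite{Lo} wrote in 1905 for the electrons in a metal takes the form
\begin{equation}
\label{Lor}
(\d_t+v\cdot\grad_x)f(t,x,v)=\si_0\int_{\bS^{D-1}}k_0(v,w)\bigl(f(t,x,w)-f(t,x,v)\bigr)dw\,.
\end{equation}
Here $f$ is the density of particles with position $x$ and velocity $v$, $\si_0$ is the collision frequency, and $k_0$ is the normalized cross-section of a hard sphere. For obstacles with Poisson distributed centers, (\ref{Lor}) was derived in the Boltzmann-Grad limit by Gallavotti \cite{Ga}, Spohn \cite{Sp} and Boldrighini-Bunimovich-Sinai \cite{BBS}.

When the centers form a lattice, the distribution of free path lengths has a heavy tail \cite{BGW,GW}. Golse \cite{Go} deduced from this that, in a periodic box, there exist initial data for which the limiting density solves no linear Boltzmann equation on the time interval $(0,+\infty)$. His data are concentrated on a small set, and his proof compares a lower bound of order $1/t$ with the exponential relaxation of the Boltzmann equation.

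The limit was then identified by Marklof-Str\"ombergsson \cite{MS1,MS2} in all dimensions; see also Caglioti-Golse \cite{CG} for $D=2$. It is given by operators $L_t$ which, as pointed out in \cite{MS2}, do not form a semigroup. They are obtained by integrating the solution of a kinetic equation posed on an extended phase space.

The relaxation of that equation in a periodic box has been studied for $D=2$. Caglioti-Golse \cite{CG} proved weak convergence to equilibrium, and showed that the $L^2$ distance to equilibrium is not $o(t^{-3/2})$ in general. Pieroni \cite{Pi} proved strong convergence, with an upper bound $O(1/t)$ in $L^2$, and in $L^p$ for data independent of $x$. For $D\ge3$, Marklof-T\'oth \cite{MT} proved a superdiffusive central limit theorem in the whole space (as they did for $D=2$), but we know of no earlier rate of relaxation for $L_t$.

In this paper we prove that, in all dimensions and in every $L^p$ norm,
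$$
L_tf-\la f\ra=P(t)\bigl(f(x-tv,v)-\la f\ra\bigr)+
\begin{cases}O(t^{-2}\log t)&\hbox{ if }D=2\,,\\ O(t^{-2})&\hbox{ if }D\ge3\,,\end{cases}
$$
where $\la f\ra$ is the mean of $f$ and $P(t)\sim\kappa/t$ is the probability of having no collision before time $t$. Neither remainder can be improved in $L^1$ or $L^\infty$ (Theorem \ref{TH-AS}). We also find the exact $L^p$ rate on the extended phase space (Theorem \ref{TH-EX}). In $L^2$ it is $t^{-3/2+1/D}$ for every nonconstant $f$, which for $D=2$ closes the gap between \cite{CG} and \cite{Pi}.

We then extend the theorem of \cite{Go} to \emph{all} nonconstant data (Theorem \ref{TH-NC}). For each of them, the linear Boltzmann equation fails on every interval $(0,T)$, and every Markov semigroup fails on $(0,+\infty)$.

Our main tool is the splitting technique of Athreya-Ney \cite{AN} and Nummelin \cite{Nu}. It is made possible by a lower bound on the collision kernel from \cite{MS3}, which Marklof and T\'oth \cite{MT} already used to obtain spectral gaps for the chain of successive collisions. That the tail of a return time should give the leading term of slowly decaying correlations is familiar from the work of Sarig \cite{Sa} and Gou\"ezel \cite{Gz}. In the present problem, rotational symmetry produces an exact cancellation, so that no renewal theorem is needed.

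\section{The periodic Lorentz gas}

Fix $D\ge2$ and $r_*\in(0,\tfrac12)$. As in \cite{Go}, $\eps$ runs through the sequence $1/n$, and the obstacles are the balls of radius $r_*\eps^{D/(D-1)}$ centered at the points of $\eps\bZ^D$. Particles move at unit speed and are specularly reflected by the obstacles. We denote by $S^\eps_t$ the resulting flow, taken modulo $\bZ^D$.

Let $\cX=\bT^D\times\bS^{D-1}$, with its uniform probability measure $dxdv$. We write $\la f\ra$ for the mean of $f$ and $\|f\|_p$ for its norm in $L^p(\cX)$. Given an initial density $f$, we set $f_\eps(t)=f\circ S^\eps_{-t}$ outside the obstacles and $f_\eps(t)=0$ inside. Free transport and velocity reversal are denoted by
$$
T_tf(x,v)=f(x-tv,v)\,,\qquad Jf(x,v)=f(x,-v)\,.
$$
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $D$ and $r_*$.

For $v\in\bS^{D-1}$, let $B_v$ be the open unit ball of $v^\perp$, with its uniform \emph{probability} measure $db$. A particle with velocity $v$ and impact parameter $b\in B_v$ hits the unit sphere at $\omega=b-\sqrt{1-|b|^2}\,v$. It leaves with velocity $v'$ and exit parameter $s\in B_{v'}$ given by
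$$
v'=v-2(v\cdot\omega)\omega\,,\qquad s=\omega-(\omega\cdot v')v'\,.
$$
The map $\Theta:(v,b)\mapsto(v',s)$ preserves $dvdb$, commutes with $O(D)$, and satisfies
\begin{equation}
\label{Rev}
|s|=|b|\,,\qquad\Theta(-v',s)=(-v,b)\,.
\end{equation}
If $b$ is uniform in $B_v$, then $v'$ has the density $k_0(v,v')$, which is a constant multiple of $|v-v'|^{3-D}$. In particular $k_0(v,v')\ge c|v-v'|$. The collision frequency is $\si_0=r_*^{D-1}|B^{D-1}|$, where $|B^{D-1}|$ is the volume of the unit ball of $\bR^{D-1}$.

The limiting dynamics is built from a kernel $Q(s,\xi,b)\ge0$, defined for $\xi>0$ and $s,b\in B_v$. In the notation of \cite{MS3,St}, it is $Q(s,\xi,b)=\si_0\Phi_{\bf 0}(r_*^{D-1}\xi,b,-s)$. It depends only on $\xi$, $|s|$, $|b|$ and $s\cdot b$, and
\begin{equation}
\label{Sym}
Q(s,\xi,b)=Q(b,\xi,s)\,,\qquad\int_0^\infty\!\!\int_{B_v}Q(s,\xi,b)\,dbd\xi=1\,.
\end{equation}
Set
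$$
E(\xi,b)=\int_\xi^\infty\!\!\int_{B_v}Q(s,\xi',b)\,dsd\xi'\,,\qquad
\phi(\xi)=\si_0\int_{B_v}E(\xi,b)\,db\,,
$$
and $P(t)=\int_t^\infty\phi(\xi)d\xi$. The function $E$ depends only on $\xi$ and $|b|$ and is nonincreasing in $\xi$. One has $E(0,b)=1$ and $P(0)=1$.

The \emph{random flight} $(X_t,V_t)$ started from $(x,v_0)\in\cX$ is defined as follows.
\begin{itemize}
\item The first flight time and impact parameter $(\xi_1,b_1)$ have the density $\si_0E$.
\item The $n$-th flight has duration $\xi_n$ and velocity $v_{n-1}$. At its end, $(v_n,s_n)=\Theta(v_{n-1},b_n)$.
\item Given the past, $(\xi_{n+1},b_{n+1})$ has the density $Q(s_n,\cdot,\cdot)$.
\end{itemize}
By (\ref{Sym}), $E(\xi,s)$ is the probability that a flight with exit parameter $s$ lasts longer than $\xi$. We denote by $L_tf$ the density of $(X_t,V_t)$ when $(X_0,V_0)$ has the density $f$, and extend $L_t$ by linearity.

\begin{Thm}[Marklof-Str\"ombergsson \cite{MS2}]\label{TH-MS}
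Let $1\le p\le\infty$ and $f\in L^p(\cX)$. For each $t\ge0$, $f_\eps(t)\to L_tf$ as $\eps\to0$, weakly in $L^p(\cX)$ (weakly-* if $p=\infty$).
\end{Thm}

This is Theorem 1.4 of \cite{MS2}, rescaled by $r_*^{D-1}$, projected on the torus, and combined with the bound $\|f_\eps(t)\|_p\le\|f\|_p$; see also \cite[\S3]{MT}. The operators $L_t$ inherit from the billiard flow the properties
\begin{equation}
\label{PropL}
L_t1=1\,,\qquad\|L_tf\|_p\le\|f\|_p\,,\qquad L_t^*=JL_tJ\,.
\end{equation}
Since a collision occurs at a given time with probability zero, $t\mapsto L_tf$ is weakly continuous for $f\in L^2(\cX)$.

Let $Y_t$ consist of $(X_t,V_t)$, the time $\xi$ remaining until the next collision, and the impact parameter $b$ of that collision. Then $Y_t$ is a Markov process \cite[\S6]{MS2}. Its density $F=\cF_tf$ with respect to $dxdvd\xi db$ solves the extended kinetic equation
$$
(\d_t+v\cdot\grad_x-\d_\xi)F=\int_{B_v}Q(s,\xi,b)F(t,x,v^-,0,b^-)\,ds\,,\qquad\cF_0f=\si_0fE\,,
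$$
where $(v^-,b^-)=\Theta^{-1}(v,s)$. One has $L_tf=\iint\cF_tf\,d\xi db$. Moreover $\cF_t1=\si_0E$, so that the random flight is stationary when $(X_0,V_0)$ is uniform.

We shall use the following estimates, in which $\zeta$ is the Riemann zeta function and
$$
\g=2-\frac2D\,,\qquad\kappa=\frac{2^{1-D}|B^{D-1}|}{D(D+1)\zeta(D)\,r_*^{D-1}}\,.
$$

\begin{Thm}[\cite{MS3,St}]\label{TH-KE}
For all $\xi>0$ and all $s,b\in B_v$,
\begin{equation}
\label{Small}
\frac{\si_0}{\zeta(D)}\bigl(1-2^{D-1}\si_0\xi\bigr)\le Q(s,\xi,b)\le\frac{\si_0}{\zeta(D)}\,.
\end{equation}
As $t\to+\infty$,
\begin{equation}
\label{Tail}
\phi(t)\sim\kappa t^{-2}\,,\qquad\hbox{hence}\quad P(t)\sim\kappa t^{-1}\,.
\end{equation}
Finally, for $\xi\ge1$,
\begin{equation}
\label{BndE}
E(\xi,b)\le C\xi^{-\g}\,,\qquad\hbox{and}\quad E(\xi,b)\ge c\xi^{-\g}\ \hbox{ if }1-|b|\le c\xi^{-2/D}\,.
\end{equation}
\end{Thm}

Here (\ref{Small}) is Theorem 1.1 of \cite{MS3}, and (\ref{Tail}) is stated in \S1.3 of that paper. The quantity $E(\xi,b)$ is the probability that a random lattice avoids a cylinder of volume $\si_0\xi$ with the origin on its base, and (\ref{BndE}) is Corollary 1.4 of \cite{St}.

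\section{The linear Boltzmann equation}

By a linear Boltzmann equation we mean an equation on $\cX$ of the form
\begin{equation}
\label{Bltz}
(\d_t+v\cdot\grad_x)f=\cC f\,,
\end{equation}
where $\cC$ is any bounded self-adjoint operator on $L^2(\bS^{D-1})$. The Lorentz equation (\ref{Lor}) corresponds to
$$
\cC_0=\si_0(\cK-I)\,,\qquad\cK\varphi(v)=\int k_0(v,w)\varphi(w)dw\,.
$$
Since $k_0$ is symmetric and a.e. positive, the nullspace of $\cC_0$ consists of the constants. The operators considered in \cite{Go} are
\begin{equation}
\label{Coll}
\cC\varphi(v)=\si\int k(v,w)(\varphi(w)-\varphi(v))dw\,,
\end{equation}
with $\si>0$ and $k$ continuous, positive, symmetric and of integral $1$ in each variable. For these, the following result is recalled in \cite[Theorem 3.1]{Go}, after \cite{UPG}.

\begin{Thm}\label{TH-SP}
If $\cC$ is given by (\ref{Coll}), the solution $f_B$ of (\ref{Bltz}) with initial data $f\in L^2(\cX)$ converges to $\la f\ra$ exponentially fast in $L^2(\cX)$.
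\end{Thm}

We shall also consider a much larger class of models. A \emph{Markov semigroup} is a strongly continuous semigroup $(U_t)_{t\ge0}$ of linear operators on $L^1(\cX)$ that preserve positivity and total mass. This allows for collision rates that depend on $x$ or vanish, for singular cross-sections, for Fokker-Planck operators, and for jumps in position. No spectral gap is assumed.

\section{The long time asymptotics}

\subsection{Main results}

For $t\ge2$, set
$$
\delta(t)=t^{-2}\log t\ \hbox{ if }D=2\,,\qquad\delta(t)=t^{-2}\ \hbox{ if }D\ge3\,.
$$

\begin{Thm}\label{TH-AS}
Let $D\ge2$ and define
$$
R_tf=L_tf-\la f\ra-P(t)\bigl(T_tf-\la f\ra\bigr)\,.
$$
For all $t\ge2$, all $p\in[1,\infty]$ and all $f\in L^p(\cX)$,
\begin{equation}
\label{Main}
\|R_tf\|_p\le C\delta(t)\|f-\la f\ra\|_p\,.
\end{equation}
For all large $t$, the norm of $R_t$ on $L^1(\cX)$ and on $L^\infty(\cX)$ is at least $c\delta(t)$.
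\end{Thm}

Since $T_t$ is an isometry, it follows that
$$
\lim_{t\to+\infty}t\,\|L_tf-\la f\ra\|_p=\kappa\,\|f-\la f\ra\|_p\qquad\hbox{for every }f\in L^p(\cX)\,.
$$
Together with Theorem \ref{TH-SP}, this gives the exact size of the error made by any of the models (\ref{Bltz})-(\ref{Coll}):
$$
\lim_{t\to+\infty}t\,\|L_tf-f_B(t)\|_2=\kappa\,\|f-\la f\ra\|_2\,.
$$

On the extended phase space, the rate depends on $p$ when $D\ge3$.

\begin{Thm}\label{TH-EX}
Let $D\ge2$ and $1\le p<\infty$, and set
$$
N_p(t)=\si_0\left(\int_t^\infty\!\!\int_{B_v}E(\xi,b)^p\,dbd\xi\right)^{1/p}.
$$
For all $t\ge2$ and all $f\in L^p(\cX)$,
$$
\bigl\|\cF_tf-\si_0\la f\ra E\bigr\|_{L^p(dxdvd\xi db)}
=N_p(t)\,\|f-\la f\ra\|_p\Bigl(1+O\bigl((t\delta(t))^{1/p}\bigr)\Bigr)\,,
$$
and $N_p(t)$ lies between two positive multiples of $t^{-\frac1p-\g(1-\frac1p)}$. The constants depend only on $D$, $r_*$ and $p$.
\end{Thm}

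\subsection{Proof of Theorem \ref{TH-AS}}

We call $z=(x,v,s)$, with $s\in B_v$, a \emph{post-collisional state}, and let $\mu=dxdvds$ be the uniform probability measure on such states. We write $\bP_z$ and $\bE_z$ for the flight that leaves a collision in the state $z$ at time $0$, and $\bP_\mu$ when $z$ has the law $\mu$. Set
$$
M(t)=1+\int_1^t\xi^{-\g}d\xi\,,\qquad t\ge1\,.
$$
Since $\g=1$ for $D=2$ and $\g>1$ for $D\ge3$, one has $t^{-2}M(t)\le C\delta(t)$ for $t\ge2$. By (\ref{BndE}),
\begin{equation}
\label{IntE}
\int_0^tE(\xi,b)\,d\xi\le CM(t)\,.
\end{equation}

\begin{Lem}\label{LM-RG}
After enlarging the probability space, one can define under each $\bP_z$ a collision time $\rho$ with the following properties.

\noindent
{\rm(a)} The post-collisional state at time $\rho$ has the law $\mu$ and is independent of $\rho$. Given $\rho$ and this state, the subsequent motion is the flight started from this state.

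\noindent
{\rm(b)} For $z=(x,v,s)$, the probability $H(t,s)=\bP_z(\rho>t)$ depends only on $t$ and $|s|$.

\noindent
{\rm(c)} For all $t\ge1$,
$$
\int_0^tH(u,s)\,du\le CM(t)\,,\quad\int_{B_v}H(t,s)\,ds\le Ct^{-2}\,,\quad H(t,s)\le Ct^{-\g}\,.
$$
\end{Lem}

The proof of this lemma is given in \S\ref{SS-RG}.

\smallskip
\noindent
{\it Step 1: the upper bound.} Start the random flight from $(x,v)\in\cX$, and apply Lemma \ref{LM-RG} to the motion that follows the first collision. This gives a time $\rho_*=\xi_1+\rho$. By (b) and (\ref{Rev}),
$$
\bP(\xi_1\le t<\rho_*)=\si_0\int_0^t\!\!\int_{B_v}E(\xi,b)H(t-\xi,b)\,dbd\xi\,.
$$
Both $E$ and $H$ are nonincreasing in their first argument. By (c), the range $\xi>t/2$ contributes at most
$$
\si_0\int_{B_v}E(t/2,b)\int_0^{t/2}H(u,b)\,du\,db\le C\phi(t/2)M(t)\,.
$$
By (\ref{IntE}) and (c), the range $\xi\le t/2$ contributes at most
$$
CM(t)\int_{B_v}H(t/2,b)\,db\le CM(t)t^{-2}\,.
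$$
With (\ref{Tail}), we conclude that
\begin{equation}
\label{Bad}
\bP(\xi_1\le t<\rho_*)\le C\delta(t)\,,\qquad t\ge2\,.
\end{equation}

Now let $g\in L^1(\cX)$ with $\la g\ra=0$. Separating the particles that have not collided, we write
\begin{equation}
\label{Split}
\cF_tg(x,v,\xi,b)=\si_0\,g(x-tv,v)E(\xi+t,b)+W_tg(x,v,\xi,b)\,,
\end{equation}
where $W_tg$ is the contribution of the event $\{\xi_1\le t\}$. By (a), the law of $Y_t$ restricted to $\{\rho_*\le t\}$ is
$$
\int_{[0,t]}\bP(\rho_*\in du)\,\bP_\mu(Y_{t-u}\in\cdot)\,.
$$
By (b), the law of $\rho_*$ does not depend on the starting point $(x,v)$. Neither, therefore, does this measure, and its integral against $g(x,v)dxdv$ vanishes. Only the event in (\ref{Bad}) contributes to $W_tg$, so that
\begin{equation}
\label{W1}
\|W_tg\|_{L^1}\le C\delta(t)\|g\|_1\,.
\end{equation}
Integrating (\ref{Split}) in $(\xi,b)$ gives $\|L_tg-P(t)T_tg\|_1\le C\delta(t)\|g\|_1$.

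Since $R_t1=0$, we have $R_tf=R_tg$ with $g=f-\la f\ra$. Hence $R_t$ has norm at most $C\delta(t)$ on $L^1(\cX)$. By (\ref{PropL}), $R_t^*=JR_tJ$, so $R_t$ has the same norm on $L^\infty(\cX)$ as on $L^1(\cX)$. The Riesz-Thorin theorem, and $R_tf=R_tg$ again, give (\ref{Main}).

\smallskip
\noindent
{\it Step 2: the lower bound.} The probability of exactly one collision in $[0,t]$ is
$$
P_1(t)=\si_0\int_0^t\!\!\int_{B_v}E(\xi,b)E(t-\xi,b)\,dbd\xi\,.
$$
By (\ref{Small}), $E(\xi,b)\ge\frac12$ for $\xi\le1/(2\si_0)$. Hence $P_1(t)\ge c\phi(t)\ge ct^{-2}$ for large $t$. If $D=2$, we keep instead the region $1\le\xi\le t/2$, $1-|b|\le c/t$. There (\ref{BndE}) gives
$$
P_1(t)\ge\frac ct\int_1^{t/2}\frac{d\xi}{\xi(t-\xi)}\ge c\,\frac{\log t}{t^2}\,.
$$
Thus $P_1(t)\ge c\delta(t)$ for large $t$, in all dimensions.

A particle that starts from $(x,v)$ and collides exactly once lies at time $t$ in the compact set
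$$
Z(x,v)=\{(x+\xi v+(t-\xi)v',v')\,|\,0\le\xi\le t\,,\ v'\in\bS^{D-1}\}\,.
$$
This set has measure zero, because its section at fixed $v'$ is a segment. Fix $(x_0,v_0)\in\cX$ and $\eta>0$. Choose $\psi:\cX\to[0,1]$ equal to $1$ on a neighborhood of $Z(x_0,v_0)$, with $\la\psi\ra\le\eta$. If $f$ is a probability density supported close enough to $(x_0,v_0)$, then
$$
\|R_tf\|_1\ge\la\psi R_tf\ra=\bE\bigl[\psi(X_t,V_t)\indc_{\xi_1\le t}\bigr]-(1-P(t))\la\psi\ra\ge P_1(t)-\eta\,.
$$
So the norm of $R_t$ on $L^1(\cX)$, and hence on $L^\infty(\cX)$, is at least $P_1(t)$. \qed

\subsection{Proof of Theorem \ref{TH-EX}}

Let $g\in L^\infty(\cX)$ with $\la g\ra=0$. We first bound $W_tg$ pointwise. The value $W_tg(x,v,\xi,b)$ is the sum over $n\ge1$ of the integrals of
$$
\si_0\,g(x_0,v_0)\left[E(\xi_1,b_1)\prod_{j=2}^{n}Q(s_{j-1},\xi_j,b_j)\right]Q(s_n,a+\xi,b)
$$
over all histories with $n$ collisions that end at $(x,v)$ at time $t$. Here $(x_0,v_0)$ is the starting point and $a$ is the time elapsed since the last collision.

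As $\Theta$ preserves $dvdb$, these histories can be parametrized backwards by $a,s_n,\xi_n,\dots,\xi_2,s_1$. By (\ref{Rev}) and (\ref{Sym}), the bracket is the probability density for the flight started from
$$
z(a,s_n)=(x-av,\Theta(-v,s_n))
$$
to retrace the history in reverse during the time $t-a$. Therefore
$$
W_tg=\si_0\int_0^t\!\!\int_{B_v}Q(s,a+\xi,b)\,\bE_{z(a,s)}\bigl[Jg(X_{t-a},V_{t-a})\bigr]\,dsda\,.
$$

Under $\bP_\mu$, the pair $(X_u,V_u)$ is uniform on $\cX$ for every $u$. Indeed, $X_0$ is uniform and independent of the velocity process, whose law is $O(D)$-invariant. By Lemma \ref{LM-RG} (a), the event $\{\rho\le t-a\}$ thus contributes $0$ to the expectation above. By (c), that expectation is at most $Ct^{-\g}\|g\|_\infty$ in absolute value when $a\le t/2$. For $a>t/2$ we bound it by $\|g\|_\infty$. Using (\ref{BndE}), we obtain
$$
|W_tg|\le\si_0\bigl(Ct^{-\g}E(\xi,b)+E(t/2,b)\bigr)\|g\|_\infty\le Ct^{-\g}\|g\|_\infty\,.
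$$
Interpolating between this bound and (\ref{W1}) for the operator $f\mapsto W_t(f-\la f\ra)$, we find that
\begin{equation}
\label{Wp}
\|W_tg\|_{L^p}\le C\delta(t)^{\frac1p}\,t^{-\g(1-\frac1p)}\|g\|_p\quad\hbox{ whenever }\la g\ra=0\,.
\end{equation}

Take $g=f-\la f\ra$, so that $\cF_tf-\si_0\la f\ra E=\cF_tg$. The first term in (\ref{Split}) has $L^p$ norm exactly $N_p(t)\|g\|_p$. For $\xi\ge1$, the integral $\int E(\xi,b)^pdb$ lies between two positive multiples of $\xi^{-\g(p-1)-2}$. The upper bound follows from (\ref{Tail}) and the first inequality in (\ref{BndE}). The lower bound follows from the second inequality in (\ref{BndE}), since $\g+2/D=2$. This gives the order of $N_p(t)$, and (\ref{Wp}) completes the proof. \qed

\subsection{Proof of Lemma \ref{LM-RG}}\label{SS-RG}

For an integer $N$, let $\Gamma(z;dz',du)$ be the joint law under $\bP_z$ of the state $z'$ after $N$ collisions and of the time $u$ of the last of these collisions.

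\smallskip
\noindent
{\it Step 1: a minorization.} We claim that there exist $N$, a number $\alpha\in(0,1)$ and an interval $I$ of length $1$ such that
\begin{equation}
\label{Doeb}
\Gamma(z;dz',du)\ge\alpha\,\mu(dz')\indc_I(u)du\quad\hbox{ for all }z\,.
\end{equation}

By (\ref{Small}), $Q\ge c$ for $\xi<\ell:=\min(1,2^{-D}/\si_0)$. Up to a constant factor depending on $N$, we may therefore assume that $\xi_1,\dots,\xi_N$ are independent and uniform on $(0,\ell)$, and that each $b_j$ is uniform in $B_{v_{j-1}}$, independently of the flight times and of the past. The velocities $v_0=v,v_1,\dots$ then form a Markov chain with kernel $k_0$. Since $b_N$ is uniform and $\Theta$ preserves $dvdb$, it suffices to bound from below the law of
$$
\Bigl(x+\sum_{j=1}^N\xi_jv_{j-1}\,,\ \sum_{j=1}^N\xi_j\,,\ v_{N-1}\Bigr)
$$
by a multiple of the uniform measure on $\bT^D\times I\times\bS^{D-1}$.

Let $e_0,\dots,e_D$ be the vertices of a regular simplex inscribed in $\bS^{D-1}$. The vectors $(e_i,1)$ form a basis of $\bR^{D+1}$, and their sum is $(0,D+1)$. Put $\bar u=(D+1)\ell/2$. By continuity, there are $a>0$ and caps $O_i\ni e_i$ with disjoint closures such that, whenever $w_i\in O_i$ for all $i$, the image of $(0,\ell)^{D+1}$ under the linear map
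$$
(t_0,\dots,t_D)\mapsto\sum_{i=0}^Dt_i(w_i,1)
$$
contains the cube $\Delta=(0,\bar u)+(-a,a)^{D+1}$. The determinant of this map is bounded, so the image of the uniform measure has a density at least $c\indc_\Delta$.

Choose $n\ge2$ with $na>3$, and let $N=n(D+1)+2$. Consider the event that $v_1,\dots,v_{N-2}$ visit $O_0,\dots,O_D$ cyclically, in this order. Given such velocities, $\sum_{j=2}^{N-1}\xi_j(v_{j-1},1)$ has a density at least $c^n\indc_\Delta^{*n}$. This convolution is continuous and positive on the cube $(0,n\bar u)+[-3,3]^{D+1}$. The first and last flights change each coordinate by at most $2$. Hence the conditional density of $\sum_{j=1}^N\xi_j(v_{j-1},1)$ is uniformly bounded below on $(0,n\bar u)+[-1,1]^{D+1}$. This last cube projects onto a set containing $\bT^D\times I$, with $I=[n\bar u,n\bar u+1]$.

Finally, the bound $k_0(v,w)\ge c|v-w|$ shows that $k_0\ge c$ on $O_i\times O_{i'}$ for $i\ne i'$, and that $\int_{O_i}k_0(v,w)dw\ge c$ for all $v$. So the law of $v_{N-1}$ restricted to the event above is at least $c\,dv$, uniformly in $v_0$. This proves (\ref{Doeb}).

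\smallskip
\noindent
{\it Step 2: definition of $\rho$.} Group the flights into consecutive blocks of $N$. Let $u_j$ be the duration of the $j$-th block and $z_j$ the state at its end, with $z_0=z$. Let $\theta(z,z',u)\in[0,1]$ be a jointly measurable density of the right-hand side of (\ref{Doeb}) with respect to $\Gamma(z;\cdot)$. Using independent auxiliary variables, declare the $j$-th block \emph{successful} with probability $\theta(z_{j-1},z_j,u_j)$.

Given the preceding blocks and their outcomes, the law of $(z_j,u_j)$ is then $\alpha\mu(dz')\indc_I(u)du$ on the event of success. On the event of failure it is $\Gamma_1(z_{j-1};\cdot)$, where
$$
\Gamma_1(z;dz',du)=\Gamma(z;dz',du)-\alpha\mu(dz')\indc_I(u)du\,.
$$
Let $\nu$ be the index of the first successful block, and set $\rho=u_1+\dots+u_\nu$. Then $\bP_z(\nu\ge j)=(1-\alpha)^{j-1}$, and (a) holds by construction.

The rules of the flight are invariant under translations and under $O(D)$. Hence the law of $(|s'|,u)$ under $\Gamma(z;\cdot)$ depends on $z=(x,v,s)$ only through $|s|$. The same is then true of $\Gamma_1(z;\cdot)$, and (b) follows by induction on the blocks.

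\smallskip
\noindent
{\it Step 3: the tails of $\rho$.} We have $\rho=\sum_ju_j\indc_{\nu\ge j}$, and the event $\{\nu\ge j\}$ is determined by the first $j-1$ blocks and their outcomes. By (\ref{IntE}), each flight time $\xi$ satisfies $\bE[\min(\xi,t)\,|\,\hbox{past}]\le CM(t)$. Therefore
$$
\int_0^tH(u,s)\,du=\bE_z[\min(\rho,t)]\le\sum_{j\ge1}(1-\alpha)^{j-1}NCM(t)\,,
$$
which is the first bound in (c).

Since $\sum1/(2j^2)<1$, the event $\{\rho>t\}$ implies that, for some $j\le\nu$, one of the flights of the $j$-th block lasts longer than $t_j=t/(2Nj^2)$. By (\ref{BndE}),
$$
H(t,s)\le\sum_{j\ge1}(1-\alpha)^{j-1}NCt_j^{-\g}\le Ct^{-\g}\,,
$$
which is the third bound.

For the second bound, note that $\mu$ is invariant under the passage from one collision to the next, by (\ref{Sym}) and because $\Theta$ preserves $dvdb$. Consequently
$$
\int\mu(dz)\,\Gamma_1(z;dz',\bR_+)=(1-\alpha)\mu(dz')\,.
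$$
Under $\bP_\mu$, the state $z_{j-1}$ conditioned on $\{\nu\ge j\}$ thus has the law $\mu$. Each flight of the $j$-th block then exceeds $t_j$ with conditional probability $\int E(t_j,s)ds=\phi(t_j)/\si_0\le Ct_j^{-2}$. By (b),
$$
\int_{B_v}H(t,s)\,ds=\bP_\mu(\rho>t)\le\sum_{j\ge1}(1-\alpha)^{j-1}NCt_j^{-2}\le Ct^{-2}\,.
$$
The lemma is proved. \qed

\section{The non-convergence result}

\subsection{Main result}

The theorem of \cite{Go} leaves room for a kinetic description on $\cX$ that would hold for special data, or for short times, or with a more general Markovian model. The following theorem addresses each of these possibilities.

\begin{Thm}\label{TH-NC}
Let $D\ge2$, and let $f\in L^2(\cX)$ be real-valued and not a.e. constant.

\noindent
{\rm(a)} Let $T>0$, and let $\cC$ be a bounded self-adjoint operator on $L^2(\bS^{D-1})$. No subsequence of $f_\eps$ converges, in the sense of distributions on $(0,T)\times\cX$, to the solution of (\ref{Bltz}) with initial data $f$.

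\noindent
{\rm(b)} Let $(U_t)_{t\ge0}$ be a Markov semigroup, and assume that $f\ge0$, or that $U_t1=1$ for all $t$. No subsequence of $f_\eps$ converges to $U_tf$ in the sense of distributions on $(0,+\infty)\times\cX$.
\end{Thm}

Constant data must be excluded, since $L_t1=1$.

\subsection{Proof of Theorem \ref{TH-NC}}

By Theorem \ref{TH-MS} and the weak continuity of $t\mapsto L_tf$, convergence of a subsequence would mean that $L_tf$ coincides with the proposed limit at every time of the interval considered. We show that this forces $f$ to be constant.

\smallskip
\noindent
{\it Proof of {\rm(a)}.} The operator $L_t$ commutes with translations in $x$. It therefore acts on the Fourier coefficient of index $m\in\bZ^D$ by an operator $L^m_t$ on $L^2(\bS^{D-1})$. We denote the inner product and norm of that space by $(\cdot,\cdot)$ and $\|\cdot\|$. Set
$$
h(v)=2\pi m\cdot v\,,\quad G_0=-ih+\cC_0\,,\quad G=-ih+\cC\,,\quad\beta=1-\frac1{\zeta(D)}>0\,.
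$$
Then (\ref{Lor}) and (\ref{Bltz}) act on the same coefficient by $e^{tG_0}$ and $e^{tG}$ respectively.

\begin{Lem}\label{LM-ST}
For fixed $m$, as $t\to0^+$,
\begin{equation}
\label{Ord2}
L^m_t=e^{tG_0}-\tfrac12\beta t^2\cC_0^2+O(t^3)
\end{equation}
in operator norm, and
\begin{equation}
\label{Ord4}
\operatorname{Re}\bigl(L^m_t1-e^{tG_0}1,1\bigr)=\tfrac1{24}\beta t^4\|\cC_0h\|^2+O(t^5)\,.
\end{equation}
\end{Lem}

The proof is given in \S\ref{SS-ST}. Let $\varphi$ be the $m$-th Fourier coefficient of $f$, and suppose that $L^m_t\varphi=e^{tG}\varphi$ for $0<t<T$. By (\ref{Ord2}),
\begin{equation}
\label{Match}
G\varphi=G_0\varphi\,,\qquad G^2\varphi=G_0^2\varphi-\beta\cC_0^2\varphi\,.
\end{equation}
The first identity says that $\cC\varphi=\cC_0\varphi$. As both operators are self-adjoint, it also gives $G^*\varphi=G_0^*\varphi$. Hence
$$
(G^2\varphi,\varphi)=(G\varphi,G^*\varphi)=(G_0^2\varphi,\varphi)\,.
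$$
The second identity in (\ref{Match}) now yields $\|\cC_0\varphi\|=0$, so that $\varphi$ is constant.

Suppose that $m\ne0$ and $\varphi\ne0$. We may then take $\varphi=1$, and (\ref{Match}) becomes $\cC1=0$ and $\cC h=\cC_0h$. It follows that $G^j1=G_0^j1$ and $(G^*)^j1=(G_0^*)^j1$ for $j\le2$. Thus $(G^j1,1)=(G_0^j1,1)$ for $j\le4$, and
$$
\bigl(L^m_t1-e^{tG_0}1,1\bigr)=\bigl(e^{tG}1-e^{tG_0}1,1\bigr)=O(t^5)\,.
$$
This contradicts (\ref{Ord4}), because $h$ is not constant. So the Fourier coefficients of $f$ vanish for $m\ne0$, and the one of index $0$ is constant. This proves (a).

\smallskip
\noindent
{\it Proof of {\rm(b)}.} Suppose that $U_tf=L_tf$ for all $t\ge0$, and fix $\tau>0$. Then
\begin{equation}
\label{Orb}
U_\tau L_tf=L_{t+\tau}f\,,\qquad t\ge0\,.
\end{equation}
Letting $t\to+\infty$ and using Theorem \ref{TH-AS}, we get $\la f\ra U_\tau1=\la f\ra$. So $U_\tau1=1$ under either of our assumptions. Hence $U_\tau$ is a contraction on $L^1$, on $L^\infty$ and therefore on $L^2$, and (\ref{Orb}) also holds for $g=f-\la f\ra$.

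By Theorem \ref{TH-AS}, $L_tg=P(t)T_tg+o(P(t))$ in $L^2(\cX)$. By (\ref{Tail}), $P(t+\tau)/P(t)\to1$. Dividing (\ref{Orb}) for $g$ by $P(t)$, we find that
$$
\|U_\tau T_tg-T_{t+\tau}g\|_2\to0\quad\hbox{ as }t\to+\infty\,.
$$

\begin{Lem}\label{LM-RI}
Let $U$ be a positivity preserving operator on $L^2(\cX)$ with $U1=U^*1=1$, and let $g\in L^2(\cX)$ be real-valued. If $\|UT_tg-T_tg\|_2\to0$ as $t\to+\infty$, then $Ug=g$.
\end{Lem}

The proof is given in \S\ref{SS-RI}. Applied to $U=T_{-\tau}U_\tau$, the lemma shows that $L_\tau g=U_\tau g=T_\tau g$. Thus $\|L_\tau g\|_2=\|g\|_2$ for every $\tau>0$. Since $L_\tau g\to0$ as $\tau\to+\infty$, we conclude that $g=0$. \qed

\subsection{Proof of Lemma \ref{LM-ST}}\label{SS-ST}

With $V_0$ uniform and $\Xi_t=\int_0^th(V_u)du$, one has
\begin{equation}
\label{Rep}
(L^m_t\varphi,\psi)=\bE\bigl[\varphi(V_0)\overline{\psi(V_t)}e^{-i\Xi_t}\bigr]\,.
\end{equation}
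By Duhamel's formula, $(e^{tG_0}\varphi,\psi)$ is given by the same expression for the \emph{Poisson flight}, in which $Q$ is replaced by $\si_0e^{-\si_0\xi}$.

Split (\ref{Rep}) according to the number $n$ of collisions in $[0,t]$. For $n\ge1$, the collision times $0<t_1<\dots<t_n<t$ and the impact parameters have the density
$$
q_n=\si_0E(t_1,b_1)\prod_{j=2}^nQ(s_{j-1},t_j-t_{j-1},b_j)\,E(t-t_n,s_n)\,,
$$
and we put $q_0=P(t)$. For the Poisson flight, the corresponding density is $q_n^0=\si_0^ne^{-\si_0t}$.

Any weight bounded by $\eta$ in place of $q_n$ defines an operator dominated by $\eta\,t^n\cK^n/n!$, hence of norm at most $\eta\,t^n/n!$. As $q_n$ and $q_n^0$ are at most $\si_0^n$, the terms with $n\ge3$ contribute $O(t^3)$. By (\ref{Small}), uniformly in $s$ and $b$,
$$
Q=\frac{\si_0}{\zeta(D)}+O(\xi)\,,\qquad E=1-\frac{\si_0\xi}{\zeta(D)}+O(\xi^2)\,.
$$
It follows that
$$
\begin{aligned}
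q_0-q_0^0&=-\tfrac12\beta\si_0^2t^2+O(t^3)\,,\\
q_1-q_1^0&=\beta\si_0^2t+O(t^2)\,,\\
q_2-q_2^0&=-\beta\si_0^2+O(t)\,.
\end{aligned}
$$
Since $e^{-i\Xi_t}=1+O(t)$, we obtain
$$
L^m_t-e^{tG_0}=-\tfrac12\beta\si_0^2t^2\,(I-2\cK+\cK^2)+O(t^3)\,,
$$
which is (\ref{Ord2}).

Next, the real part of (\ref{Rep}) for $\varphi=\psi=1$ is
$$
\bE\cos\Xi_t=1-\tfrac12\bE\,\Xi_t^2+\tfrac1{24}\bE\,\Xi_t^4+O(t^6)\,.
$$
A collision occurs before time $t$ with probability $O(t)$, so that $\bE\,\Xi_t^4=t^4\int h^4dv+O(t^5)$ for both flights. By stationarity,
$$
\bE\,\Xi_t^2=2\int_0^t(t-u)(L^0_uh,h)\,du\,,
$$
and the same holds for the Poisson flight with $e^{u\cC_0}$ in place of $L_u^0$. By (\ref{Ord2}) with $m=0$, the difference of the two second moments is
$$
-\beta\|\cC_0h\|^2\int_0^t(t-u)u^2du+O(t^5)=-\tfrac1{12}\beta t^4\|\cC_0h\|^2+O(t^5)\,.
$$
This gives (\ref{Ord4}). \qed

\subsection{Proof of Lemma \ref{LM-RI}}\label{SS-RI}

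By the classical representation of doubly stochastic operators \cite{Br}, there is a probability measure $\Lambda$ on $\cX\times\cX$, both of whose marginals are $dxdv$, such that
$$
\la\psi\,U\varphi\ra=\int\varphi(y)\psi(y')\,d\Lambda(y,y')\,.
$$
It suffices to show that $g(y)=g(y')$ for $\Lambda$-a.e. $(y,y')$. By assumption, as $t\to+\infty$,
\begin{equation}
\label{Coup}
\int|T_tg(y)-T_tg(y')|^2d\Lambda=2\la T_tg\,(T_tg-UT_tg)\ra\to0\,.
\end{equation}

Write $g=\sum_mg_m(v)e^{2\pi im\cdot x}$, and let $g^n$ be the partial sum over $|m|\le n$. For a.e. $y=(x,v)$, the numbers $m\cdot v$ are pairwise distinct and $\sum|g_m(v)|^2<\infty$. For such $y$, define $c_y\in\ell^2(\bR)$ by
$$
c_y(m\cdot v)=g_m(v)e^{2\pi im\cdot x}\,,\qquad c_y(\lambda)=0\ \hbox{ for all other }\lambda\in\bR\,.
$$
Define $c^n_y$ from $g^n$ in the same way. Then $T_tg^n(y)$ is the finite sum $\sum_\lambda c^n_y(\lambda)e^{-2\pi i\lambda t}$, so that
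$$
\lim_{T\to+\infty}\frac1T\int_0^T|T_tg^n(y)-T_tg^n(y')|^2dt=\|c^n_y-c^n_{y'}\|_{\ell^2}^2\,.
$$
Fatou's lemma, (\ref{Coup}) and the triangle inequality in $L^2(\Lambda)$ give
$$
\int\|c^n_y-c^n_{y'}\|^2_{\ell^2}\,d\Lambda\le4\|g-g^n\|_2^2\,.
$$
Letting $n\to+\infty$ and using Fatou's lemma again, we get $c_y=c_{y'}$ for $\Lambda$-a.e. $(y,y')$.

It remains to recover $g(y)$ from $c_y$. For $\eta>0$, consider the finite sum
$$
g^{(\eta)}(y)=\sum_{\lambda:\,|c_y(\lambda)|>\eta}c_y(\lambda)=\sum_mg_m(v)\indc_{|g_m(v)|>\eta}\,e^{2\pi im\cdot x}\,.
$$
The first expression shows that $g^{(\eta)}(y)=g^{(\eta)}(y')$ for $\Lambda$-a.e. $(y,y')$. The second, with Parseval's identity, shows that $g^{(\eta)}\to g$ in $L^2(\cX)$ as $\eta\to0$. Hence $g(y)=g(y')$ for $\Lambda$-a.e. $(y,y')$. \qed

\section{Final remarks}

Applying Theorem \ref{TH-AS} to the components of $v$ gives the velocity autocorrelation of the stationary flight in every dimension:
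$$
\bE[V_0\cdot V_t]=P(t)+O(\delta(t))\sim\frac\kappa t\,.
$$
The mean square displacement $\bE|\int_0^tV_udu|^2$ is therefore asymptotic to $2\kappa\,t\log t$. In our units, the Gaussian approximation of \cite{MT} has total variance $\kappa\,t\log t$, which is half as large. The same factor $2$ is discussed in \cite{De} for obstacles of fixed size.

The two parts of Theorem \ref{TH-NC} have different origins. Part (b) comes from the heavy tail of the free path lengths, as does the argument in \cite{Go}. Part (a) comes from the factor $1/\zeta(D)$ in (\ref{Small}), which makes two collisions in quick succession less likely than in the Poisson case. The proof of (a) does not use that $m$ has integer components. With the Fourier transform in place of Fourier series, it applies to every nonzero $f\in L^2(\bR^D\times\bS^{D-1})$. We do not know whether (b) remains true on bounded time intervals.

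Finally, our results concern the limit $\eps\to0$ taken before $t\to+\infty$, and we claim no uniformity in $\eps$. They rely on Theorem \ref{TH-MS}, and are proved for spherical obstacles with specular reflection, whereas the existence statement of \cite{Go} also covers other shapes and reflection laws. Theorem \ref{TH-EX} treats the data $\si_0fE$ produced by the Boltzmann-Grad limit; upper bounds for more general data on the extended phase space are given in \cite{Pi} when $D=2$.

\end{document}
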